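\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{booktabs,array,tikz}
\newcolumntype{L}[1]{>{\raggedright\arraybackslash}p{#1}}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}
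\newcommand{\im}{\operatorname{Im}}

\title{On Integral Heptagons in General Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s asked for seven points in the plane, no three on a line and no four on a circle, whose pairwise distances are integers. Kreisel and Kurz published two such sets in 2008 and asked for an infinite family. Computer searches have produced further examples, but only finitely many. In this paper, we solve their problem. We show that every triangle with rational sides and rational medians gives such a set by an explicit quadratic formula, and that the resulting shapes are dense in a real two-parameter family. At least a constant times $D^{1/5}$ pairwise non-similar examples have diameter at most $D$, and infinitely many characteristics occur. Both sets of Kreisel and Kurz belong to the family.
\end{abstract}

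\section{Introduction}\label{sec:intro}

A problem of Erd\H{o}s asks for $n$ points in the plane, no three on a line and no four on a circle, with all pairwise distances integers; see \cite[Problem~D20]{Guy} and \cite[Section~5.11]{BMP}. Infinite families of solutions are known for $n\le6$. The largest $n$ for which any solution is known is seven. The seven-point solutions in the literature were found by computer \cite{KreiselKurz,KNRS}. Kreisel and Kurz begin their list of open problems by asking for further examples or an infinite family.

Seven points have ten degrees of freedom up to similarity, and their twenty-one distances impose twenty square conditions. We describe a two-parameter configuration in which each distance is, up to a factor of $2$, a product of two of six basic lengths. These lengths are the sides and the doubled medians of one triangle. We then prove that making them rational automatically puts the configuration in general position, and that they can be made rational for a dense set of shapes.

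\subsection{Basics}

We identify the Euclidean plane with $\CC$. As in \cite{KreiselKurz}, a \emph{heptagon} is a set of seven points; it need not be in convex position.

\begin{definition}[General position]
A planar set is in \emph{general position} if no line contains three of its points and no circle contains four of them.
\end{definition}

\begin{definition}[Integral and rational sets]
A finite planar set is \emph{integral}, respectively \emph{rational}, if all its pairwise distances lie in $\Z$, respectively $\Q$. Its \emph{diameter} is the largest of these distances. No condition is placed on coordinates.
\end{definition}

Every rational set is similar to an integral one, and similarities preserve general position.

\begin{definition}[Characteristic]
The \emph{characteristic} of a non-degenerate triangle with rational sides is the squarefree positive integer $d$ for which its area lies in $\Q\sqrt d$. All non-degenerate triangles in a rational set have the same characteristic \cite{Kemnitz}, which is called the characteristic of the set.
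\end{definition}

\begin{problem}[Kreisel--Kurz {\cite[Section~3]{KreiselKurz}}]\label{prob:KK}
Find an infinite family of pairwise non-similar integral heptagons in general position.
\end{problem}

\subsection{Triangles}

A \emph{triangle} will be given by its side vectors: complex numbers $a,b,c$ with
\[
a+b+c=0,
\]
where $a$ and $b$ are linearly independent over $\R$. Thus all triangles are non-degenerate unless we say otherwise. Put
\[
A=|a|,\quad B=|b|,\quad C=|c|,\qquad
M_a=|b-c|,\quad M_b=|c-a|,\quad M_c=|a-b|.
\]
The last three numbers are twice the lengths of the medians. The parallelogram law gives
\begin{equation}\label{eq:medians}
M_a^2=2B^2+2C^2-A^2,\quad
M_b^2=2C^2+2A^2-B^2,\quad
M_c^2=2A^2+2B^2-C^2.
\end{equation}

\begin{definition}[Median-rational triangle]
A triangle is \emph{median-rational} if all six of $A,B,C,M_a,M_b,M_c$ are rational.
\end{definition}

\subsection{Heptagons}

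\begin{definition}[The heptagon of a triangle]\label{def:heptagon}
For a triangle $(a,b,c)$, let $\calH(a,b,c)$ consist of the points
\[
O=0,\qquad
P_a=2a^2,\quad P_b=2b^2,\quad P_c=2c^2,\qquad
Q_a=-bc,\quad Q_b=-ca,\quad Q_c=-ab.
\]
\end{definition}

\begin{lemma}[The twenty-one distances]\label{lem:distances}
The seven points of $\calH(a,b,c)$ are distinct. Up to a permutation of $a,b,c$, their distances are
\begin{align*}
|P_a-O|&=2A^2, & |P_b-P_c|&=2AM_a, & |P_a-Q_a|&=M_bM_c,\\
|Q_a-O|&=BC,   & |Q_b-Q_c|&=AM_a,  & |P_a-Q_b|&=AM_c.
\end{align*}
\end{lemma}

\begin{proof}
The distances from $O$ are immediate. Since $a+b+c=0$,
\begin{align*}
P_b-P_c&=-2a(b-c), & P_a-Q_a&=2a^2+bc=(a-b)(a-c),\\
Q_b-Q_c&=a(b-c),   & P_a-Q_b&=a(2a+c)=a(a-b).
\end{align*}
The last type accounts for six pairs, and each of the other five types for three. This covers all twenty-one pairs. No factor vanishes, because the triangle is non-degenerate.
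\end{proof}

In particular, the labeled heptagon determines $A,B,C$. The sets $\calH(a,b,c)$ therefore form a two-parameter family of shapes.

\begin{example}[The Kreisel--Kurz heptagons]\label{ex:KK}
The triangle with $(A,B,C)=(68,85,87)$ has $(M_a,M_b,M_c)=(158,131,127)$. With the points in the order $P_a,P_c,P_b,Q_a,O,Q_c,Q_b$, Lemma~\ref{lem:distances} reproduces the first distance matrix of \cite{KreiselKurz}, of diameter $22270=2\cdot85\cdot131$; see Figure~\ref{fig:heptagon}. We arrived at Definition~\ref{def:heptagon} by factoring the entries of that matrix.

The triangle $(158,131,127)$ has doubled medians $(204,255,261)$. The order $P_a,P_c,Q_a,P_b,O,Q_b,Q_c$ gives their second matrix, of diameter $66810$.
\end{example}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=.27cm,y=.27cm,every node/.style={font=\small}]
\coordinate (Pa) at (0,0);
\coordinate (Pc) at (22.27,0);
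\coordinate (Pb) at (11.732,18.727);
\coordinate (Qa) at (14.433,8.275);
\coordinate (O) at (7.910,4.791);
\coordinate (Qc) at (3.298,8.275);
\coordinate (Qb) at (8.567,-1.088);
\draw (Pa)--(Pb)--(Pc)--cycle;
\draw[dashed] (Qa)--(Qb)--(Qc)--cycle;
\fill (Pa) circle (1.5pt) node[left] {$P_a$};
\fill (Pb) circle (1.5pt) node[above] {$P_b$};
\fill (Pc) circle (1.5pt) node[right] {$P_c$};
\fill (Qa) circle (1.5pt) node[above] {$Q_a$};
\fill (Qb) circle (1.5pt) node[below] {$Q_b$};
\fill (Qc) circle (1.5pt) node[left] {$Q_c$};
\fill (O) circle (1.5pt) node[right] {$O$};
\end{tikzpicture}
\caption{The heptagon of the triangle with sides $68,85,87$.}\label{fig:heptagon}
\end{figure}

\subsection{Main results and scope}

\begin{maintheorem}[Construction theorem]\label{thm:construction}
For every median-rational triangle $(a,b,c)$, the set $\calH(a,b,c)$ is a rational heptagon in general position.
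\end{maintheorem}

\begin{maintheorem}[Density theorem]\label{thm:density}
Let $(a,b,c)$ be any triangle and let $\varepsilon>0$. Each point of $\calH(a,b,c)$ can be moved by less than $\varepsilon$ so that the resulting heptagon is rational and in general position.
\end{maintheorem}

\begin{maintheorem}[Diameters and characteristics]\label{thm:counting}
There is a constant $\kappa>0$ such that, for all sufficiently large $D$, there are at least $\kappa D^{1/5}$ pairwise non-similar integral heptagons in general position of diameter at most $D$. Moreover, every squarefree positive integer divides the characteristic of some integral heptagon in general position.
\end{maintheorem}

Each of Theorems~\ref{thm:density} and~\ref{thm:counting} solves Problem~\ref{prob:KK}. Kreisel and Kurz also ask for a convex example and for an example with eight points. We do not answer those two questions. Nor do we obtain infinitely many examples with integer coordinates; see Remark~\ref{rem:limits}.

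\subsection{Related work}

Anning and Erd\H{o}s proved that an infinite planar set with integer distances is collinear \cite{AnningErdos}. Kemnitz gave parametric families of six points in general position \cite{Kemnitz}. Kreisel and Kurz found the heptagons of Example~\ref{ex:KK}, both of characteristic $2002$, and showed by exhaustive search that $22270$ is the least possible diameter \cite{KreiselKurz}. Independently, Simmons and Noll found examples with integer coordinates, called $7$-clusters, in 2006. Kurz, Noll, Rathbun, and Simmons later computed more than a thousand $7$-clusters \cite{KNRS}; all of these have characteristic $1$. They also use circle inversion, which enters our proof of general position. We know of no earlier proof that there are infinitely many examples with seven points.

For general $n$, the question is Erd\H{o}s Problem~213 and is among the open problems collected in \cite{AdamczewskiBloom}. Solymosi and de Zeeuw showed that lines and circles are the only irreducible plane algebraic curves containing an infinite set with rational distances \cite{SolymosiDeZeeuw}. Ascher, Braune, and Turchet deduced from Lang's conjecture that rational sets in general position have bounded size \cite{ABT}. Greenfeld, Iliopoulou, and Peluse proved an unconditional bound for integral sets that is polylogarithmic in the diameter \cite{GIP}. Qiu recently constructed infinite sets with rational distances in general position in every odd dimension \cite{Qiu}. In the plane, that construction gives concyclic points.

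Median-rational triangles go back to Euler, who found a one-parameter family; see \cite[Problem~D21]{Guy}. Buchholz described all of them by a one-parameter family of elliptic curves \cite{Buchholz}, and Hone surveys related questions \cite{Hone}. We claim no priority for the facts about these triangles that we prove along the way. The contribution of this paper is the passage from triangles to heptagons and its consequences.

Our density argument is adapted from Kintali's work on Harborth's conjecture \cite[Lemma~3.8 and Proposition~3.9]{Kintali}. There, two square conditions along a diagonal of a quadrilateral define a genus-one curve. The endpoints of the diagonal are geometrically useless but lift to rational points. When a lift is non-torsion, its multiples reach the interior. Here the diagonal is replaced by a segment in the space of triangle shapes, whose endpoints are flat triangles. We meet the same model $y^2=x(x+h_1^2)(x+h_2^2)$ as in Kintali's aligned case and test torsion in the same way. Density of multiples on a real elliptic curve has a longer history in distance problems; see, for example, \cite{Almering,BremnerUlas}.

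\subsection{Results at a glance}

Table~\ref{tab:results} compares our conclusions with the earlier ones.

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}L{.19\linewidth}L{.25\linewidth}L{.33\linewidth}L{.14\linewidth}@{}}
\toprule
Feature & In \cite{KreiselKurz,KNRS} & In this paper & Result\\
\midrule
Origin & Computer search & One heptagon for every median-rational triangle & Theorem~\ref{thm:construction}\\
Shapes & Finitely many & Dense in a two-parameter family & Theorem~\ref{thm:density}\\
Number with diameter $\le D$ & A constant lower bound & At least $\kappa D^{1/5}$ & Theorem~\ref{thm:counting}\\
Characteristics & $1$ and $2002$ & Infinitely many & Theorem~\ref{thm:counting}\\
\bottomrule
\end{tabular}
\caption{Integral heptagons in general position, up to similarity.}\label{tab:results}
\end{table}

\subsection{Proof strategy and organization}

Section~\ref{sec:tools} states the facts about elliptic curves that we use. Section~\ref{sec:position} proves Theorem~\ref{thm:construction}. Three M\"obius involutions permute the heptagon together with $\infty$, and they reduce all but one of the circle conditions to line conditions. This leaves four exceptional kinds of triangle. One kind is not median-rational because $\sqrt3$ is irrational. The other three lead to elliptic curves of rank zero, which are treated in Appendix~\ref{app:curves}.

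Section~\ref{sec:density} identifies the space of triangle shapes with an open rectangle. On each vertical segment with rational abscissa, four of the six basic lengths are linear functions with rational coefficients. The endpoint argument makes the remaining two rational and proves Theorem~\ref{thm:density}. Section~\ref{sec:counting} combines Theorem~\ref{thm:construction} with Euler's family to prove Theorem~\ref{thm:counting}.

\section{Arithmetic tools}\label{sec:tools}

\paragraph{Notation guide.}
The following symbols keep their meaning throughout.
\begin{center}\small
\begin{tabular}{@{}L{.2\linewidth}L{.72\linewidth}@{}}
\toprule
Symbol & Meaning\\
\midrule
$X,Y,Z$ & The squared side lengths $A^2,B^2,C^2$.\\
$k,r$ & Coordinates on the space of triangle shapes (Lemma~\ref{lem:rectangle}).\\
$\alpha,\beta$ & The numbers $(k^2-1)/2$ and $(9-k^2)/2$.\\
$\calO$ & The identity of an elliptic curve, as opposed to the point $O$ of the heptagon.\\
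\bottomrule
\end{tabular}
\end{center}

\begin{theorem}[Mazur {\cite[Theorem~(8)]{Mazur}}]\label{thm:mazur}
The torsion subgroup of an elliptic curve over $\Q$ is isomorphic to $\Z/n\Z$ with $n\in\{1,\dots,10,12\}$, or to $\Z/2\Z\times\Z/2n\Z$ with $n\in\{1,2,3,4\}$.
\end{theorem}

\begin{lemma}[Duplication]\label{lem:duplication}
On an elliptic curve $y^2=x^3+ex^2+fx$, the double of a point $T=(x,y)$ with $y\ne0$ is affine, and
\[
x(2T)=\left(\frac{x^2-f}{2y}\right)^2.
\]
\end{lemma}

\begin{proof}
The tangent construction gives
$4y^2\,x(2T)=(3x^2+2ex+f)^2-4(e+2x)(x^3+ex^2+fx)$,
and the right side equals $(x^2-f)^2$.
\end{proof}

\begin{lemma}[Real density]\label{lem:real-density}
Let $E$ be an elliptic curve over $\R$. The multiples of a non-torsion point in the identity component of $E(\R)$ are dense in that component.
\end{lemma}

\begin{proof}
As a topological group the component is a circle. An element of infinite order is an irrational rotation.
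\end{proof}

The next lemma is classical. For completeness, it is proved in Appendix~\ref{app:curves}.

\begin{lemma}[Three curves of rank zero]\label{lem:fixed}
The affine rational points of the following curves are exactly those listed:
\[
\begin{array}{ll}
E_1:\ y^2=x(x+1)(x+4), & (0,0),\ (-1,0),\ (-4,0),\ (-2,\pm2),\ (2,\pm6);\\[2pt]
E_2:\ y^2=x(x+1)(x+9), & (0,0),\ (-1,0),\ (-9,0),\ (-3,\pm6),\ (3,\pm12);\\[2pt]
E_3:\ y^2=x(x^2+6x-3), & (0,0),\ (-3,\pm6),\ (1,\pm2).
\end{array}
\]
\end{lemma}

\section{General position}\label{sec:position}

Define the symmetric cubic form
\[
F=X^2(X-Y-Z)+Y^2(Y-Z-X)+Z^2(Z-X-Y).
\]

\begin{theorem}[General-position criterion]\label{thm:criterion}
The heptagon $\calH(a,b,c)$ fails to be in general position if and only if at least one of the following holds:
\begin{enumerate}
\item[\textup{(i)}] in some order, $X,Y,Z$ form an arithmetic progression;
\item[\textup{(ii)}] the triangle is right-angled;
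\item[\textup{(iii)}] the triangle is isosceles;
\item[\textup{(iv)}] $F=0$.
\end{enumerate}
\end{theorem}

No rationality is assumed in this theorem. We prove it first, and then show that no median-rational triangle satisfies any of the four conditions.

\subsection{Collinear triples}

For complex numbers $z_1,z_2,z_3$, put
\[
\omega(z_1,z_2)=\im(\bar z_1z_2),\qquad
[z_1,z_2,z_3]=\omega(z_1,z_2)+\omega(z_2,z_3)+\omega(z_3,z_1).
\]
The bracket is twice the signed area of the three points, so it vanishes exactly when they are collinear. Since $a+b+c=0$,
\[
\Delta:=\omega(a,b)=\omega(b,c)=\omega(c,a)\ne0.
\]
A permutation of $a,b,c$ multiplies $\Delta$ by its sign.

\begin{lemma}[The thirty-five areas]\label{lem:areas}
Up to a permutation of $a,b,c$, the triples of $\calH(a,b,c)$ and their brackets are as follows.
\[
\begin{array}{@{}lcl@{\qquad\quad}lcl@{}}
\toprule
\text{Triple}&\text{Number}&\text{Bracket}/\Delta&\text{Triple}&\text{Number}&\text{Bracket}/\Delta\\
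\midrule
O,P_a,P_b&3&4(Z-X-Y)&Q_a,Q_b,Q_c&1&-(X+Y+Z)\\
O,Q_a,Q_b&3&-Z&P_a,P_b,Q_c&3&2(2Z-X-Y)\\
O,P_a,Q_b&6&2X&P_a,P_b,Q_a&6&-2M_c^2\\
O,P_a,Q_a&3&2(Z-Y)&Q_a,Q_b,P_c&3&3Z\\
P_a,P_b,P_c&1&-4(X+Y+Z)&Q_a,Q_b,P_a&6&-M_c^2\\
\bottomrule
\end{array}
\]
Hence there is a collinear triple if and only if one of the conditions \textup{(i)--(iii)} of Theorem~\ref{thm:criterion} holds.
\end{lemma}

\begin{proof}
The ten types are distinct and their numbers add up to $35=\binom73$, so the list is complete. By the law of cosines,
\[
\bar ab=\tfrac12(Z-X-Y)+i\Delta,\qquad
\bar ac=\tfrac12(Y-X-Z)-i\Delta.
\]
It follows that
\begin{align*}
\omega(P_a,P_b)&=4\im\bigl((\bar ab)^2\bigr)=4(Z-X-Y)\Delta,&
\omega(Q_a,Q_b)&=Z\im(\bar ba)=-Z\Delta,\\
\omega(P_a,Q_a)&=-2\im(\bar ab\cdot\bar ac)=2(Z-Y)\Delta,&
\omega(P_a,Q_b)&=-2X\im(\bar ac)=2X\Delta.
\end{align*}
These are the four entries containing $O$. Summing each formula of the first line cyclically gives $[P_a,P_b,P_c]$ and $[Q_a,Q_b,Q_c]$. Permuting the four formulas, with the corresponding sign of $\Delta$, gives
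\begin{align*}
[P_a,P_b,Q_c]/\Delta&=4(Z-X-Y)+2Y+2X,\\
[P_a,P_b,Q_a]/\Delta&=4(Z-X-Y)-2Y-2(Z-Y),\\
[Q_a,Q_b,P_c]/\Delta&=-Z+2Z+2Z,\\
[Q_a,Q_b,P_a]/\Delta&=-Z-2X+2(Z-Y).
\end{align*}
These agree with the table because $M_c^2=2X+2Y-Z$. The only entries that can vanish are the multiples of $2Z-X-Y$, $Z-X-Y$, and $Z-Y$. They correspond to (i), (ii), and (iii).
\end{proof}

\subsection{Concyclic quadruples}

\begin{lemma}[A M\"obius symmetry]\label{lem:mobius}
The involution
\[
\tau_a(z)=-bc+\frac{bc(b-a)(c-a)}{z+bc}
\]
of the Riemann sphere permutes $\calH(a,b,c)\cup\{\infty\}$ and exchanges $Q_a$ with $\infty$.
\end{lemma}

\begin{proof}
The numerator is nonzero, so $\tau_a$ is a M\"obius involution with pole $Q_a$. It exchanges two finite points $z,z'$ exactly when $(z+bc)(z'+bc)=bc(b-a)(c-a)$. Now
\begin{align*}
O+bc&=bc,& P_a+bc&=(b-a)(c-a),\\
P_b+bc&=b(b-a),& P_c+bc&=c(c-a),\\
Q_b+bc&=c(b-a),& Q_c+bc&=b(c-a).
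\end{align*}
Thus the two points in each row are exchanged.
\end{proof}

\begin{lemma}[The remaining quadruple]\label{lem:last-circle}
The points $O,P_a,P_b,P_c$ lie on a circle or a line if and only if $F=0$.
\end{lemma}

\begin{proof}
The map $z\mapsto2/z$ sends these points to $\infty,a^{-2},b^{-2},c^{-2}$. So the condition is that $[a^{-2},b^{-2},c^{-2}]=0$. We have
\[
\omega(a^{-2},b^{-2})=\im\bigl((\bar ab)^{-2}\bigr)
=-\frac{(Z-X-Y)\Delta}{X^2Y^2}.
\]
The cyclic sum of this expression is $-F\Delta/(XYZ)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Each of the four conditions destroys general position, by Lemmas~\ref{lem:areas} and~\ref{lem:last-circle}. Suppose that none holds. Then there is no collinear triple.

Suppose that a circle contains four points of the heptagon, one of which is $Q_a$. Its image under $\tau_a$ passes through $\infty$ and is therefore a line. By Lemma~\ref{lem:mobius}, the images of the other three points are three distinct points of the heptagon on this line, a contradiction. By symmetry, no concyclic quadruple contains $Q_b$ or $Q_c$. Only $\{O,P_a,P_b,P_c\}$ remains, and Lemma~\ref{lem:last-circle} excludes it.
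\end{proof}

\subsection{The exceptional triangles}

\begin{proposition}[Exclusion of the exceptional cases]\label{prop:exceptional}
A median-rational triangle satisfies none of the conditions \textup{(i)--(iv)} of Theorem~\ref{thm:criterion}.
\end{proposition}

\begin{proof}
In each case we relabel the sides as convenient and use \eqref{eq:medians}.

\emph{Arithmetic progression.}
If $X+Y=2Z$, then $(M_c/C)^2=3$, which is impossible.

\emph{Right angle.}
Suppose $X=Y+Z$, so that $M_b^2=Y+4Z$. For $x=(B/C)^2$ we have
\[
x+1=(A/C)^2,\qquad x+4=(M_b/C)^2.
\]
Thus the positive rational square $x$ is the abscissa of a rational point of $E_1$. By Lemma~\ref{lem:fixed}, the only positive abscissa is $2$, which is not a square.

\emph{Two equal sides.}
Suppose $Y=Z$, so that $M_a^2=4Y-X$ and $M_b^2=2X+Y$. For $x=(M_a/A)^2$ we have
\[
x+1=(2B/A)^2,\qquad x+9=(2M_b/A)^2.
\]
Thus the positive rational square $x$ is the abscissa of a rational point of $E_2$. The only positive abscissa is $3$, which is not a square.

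\emph{The cubic condition.}
Put $\sigma=(X+Y)/Z$ and $\delta=(X-Y)/Z$. From
$F=(X-Y)^2(X+Y)-Z(X^2+Y^2)-Z^2(X+Y)+Z^3$ we obtain
\[
2F/Z^3=\delta^2(2\sigma-1)-(\sigma^2+2\sigma-2).
\]
Let $x=2\sigma-1=(M_c/C)^2>0$ and $y=2\delta x$. Since $4(\sigma^2+2\sigma-2)=x^2+6x-3$, multiplication by $4x$ gives
\[
8xF/Z^3=y^2-x(x^2+6x-3).
\]
If $F=0$, then $(x,y)\in E_3(\Q)$, and Lemma~\ref{lem:fixed} forces $x=1$. Then $X+Y=Z$, so the triangle is right-angled. That case has already been excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Lemma~\ref{lem:distances} shows that the seven points are distinct and that their distances are rational. Theorem~\ref{thm:criterion} and Proposition~\ref{prop:exceptional} give general position.
\end{proof}

\section{A dense two-parameter family}\label{sec:density}

For $1<k<3$, put
\begin{equation}\label{eq:alpha-beta}
\alpha=\frac{k^2-1}{2}>0,\qquad \beta=\frac{9-k^2}{2}>0,
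\qquad\text{so that}\qquad
\alpha+\beta=4,\quad 9\alpha+\beta=4k^2.
\end{equation}

\begin{theorem}[Density on every rational segment]\label{thm:segment}
For every rational $k\in(1,3)$, the set of $r\in\Q$ for which both $\alpha+\beta r^2$ and $\beta+9\alpha r^2$ are rational squares is dense in $(-1/3,1/3)$.
\end{theorem}

\subsection{The rectangle of triangle shapes}

\begin{lemma}[Shape coordinates]\label{lem:rectangle}
The formulas
\begin{equation}\label{eq:shape}
\begin{aligned}
A&=\sqrt{\alpha+\beta r^2},& B&=1+kr,& C&=1-kr,\\
M_a&=\sqrt{\beta+9\alpha r^2},& M_b&=k-3r,& M_c&=k+3r
\end{aligned}
\end{equation}
give a bijection between the points $(k,r)\in(1,3)\times(-1/3,1/3)$ and the congruence classes of labeled triangles with $B+C=2$. The area satisfies
\begin{equation}\label{eq:area}
16\,\mathrm{area}^2=\alpha\beta(1-r^2)(1-9r^2).
\end{equation}
\end{lemma}

\begin{proof}
Given a triangle with $B+C=2$, define
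\[
k=\frac{M_b+M_c}{2},\qquad r=\frac{B-C}{2k}.
\]
This gives the formulas for $B$ and $C$. By \eqref{eq:medians}, $M_c^2-M_b^2=3(B^2-C^2)=12kr$. Hence $M_c-M_b=6r$, which gives the formulas for $M_b$ and $M_c$. Those for $A$ and $M_a$ follow from
\[
4A^2=M_b^2+M_c^2-B^2-C^2,\qquad M_a^2=2B^2+2C^2-A^2.
\]

The vectors $v=2b+c$ and $v'=b+2c$ are linearly independent over $\R$ and have lengths $M_c$ and $M_b$. The strict triangle inequality gives $M_b+M_c<3(B+C)$. Applied to $3b=2v-v'$ and $3c=2v'-v$, it gives $B+C<M_b+M_c$. Thus $1<k<3$. By \eqref{eq:alpha-beta},
\begin{equation}\label{eq:heron-factors}
(B+C)^2-A^2=\beta(1-r^2),\qquad A^2-(B-C)^2=\alpha(1-9r^2).
\end{equation}
The second identity shows that $|r|<1/3$. By Heron's formula, the product of the two identities is \eqref{eq:area}.

Conversely, take $(k,r)$ in the rectangle and define $A,B,C$ by \eqref{eq:shape}. They are positive, and \eqref{eq:heron-factors} gives $|B-C|<A<B+C$. So they are the sides of a triangle. Substitution in \eqref{eq:medians} gives the squares of the other three formulas. Since $k\pm3r>0$, the formulas themselves hold, and they recover $k$ and $r$.
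\end{proof}

\subsection{The genus-one curve and its endpoint lifts}

Fix a rational $k\in(1,3)$. In $\mathbb P^3$, with coordinates $(u:w:p:q)$, consider
\begin{equation}\label{eq:gamma}
\Gamma_k:\qquad p^2=\alpha u^2+\beta w^2,\qquad q^2=\beta u^2+9\alpha w^2.
\end{equation}
Because $k$ is rational, $9\alpha^2-\beta^2=2(k^2-3)(k^2+3)\ne0$. Hence all $2\times2$ minors of the coefficient matrix
\[
\begin{pmatrix}\alpha&\beta&-1&0\\ \beta&9\alpha&0&-1\end{pmatrix}
\]
are nonzero. Every point of $\Gamma_k$ has at least two nonzero coordinates, so the Jacobian matrix has rank two everywhere. Thus $\Gamma_k$ is a smooth intersection of two quadrics, that is, a curve of genus one.

The ends $r=\pm1/3$ of the segment represent flat triangles. By \eqref{eq:alpha-beta}, they lift to the rational points
\[
R_\pm=\left(1:\pm\tfrac13:\tfrac{2k}3:2\right)\in\Gamma_k(\Q).
\]
We make $\Gamma_k$ an elliptic curve over $\Q$ by taking $R_-$ as its origin.

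\begin{proposition}[The other endpoint is non-torsion]\label{prop:nontorsion}
For every rational $k\in(1,3)$, the point $R_+$ has infinite order on $\Gamma_k$.
\end{proposition}

\begin{proof}
\emph{Passing to a cubic.}
The curve
\[
E:\qquad y^2=x(x+9\alpha^2)(x+\beta^2)
\]
is nonsingular, since $0$, $9\alpha^2$, and $\beta^2$ are distinct. On $\Gamma_k$ put
\[
x=9\alpha\beta\,\frac{w^2}{u^2},\qquad y=9\alpha\beta\,\frac{wpq}{u^3}.
\]
Then $x+9\alpha^2=9\alpha p^2/u^2$ and $x+\beta^2=\beta q^2/u^2$. So these functions define a rational map $\pi:\Gamma_k\to E$, which is a morphism because both curves are smooth and projective. We have
\[
\pi(R_\pm)=\pm S,\qquad S=(\alpha\beta,\,4k\alpha\beta)\in E(\Q).
\]
The morphism $T\mapsto\pi(T)+S$ sends the origin $R_-$ to $\calO$. It is therefore a homomorphism \cite[Theorem~III.4.8]{Silverman}, and it sends $R_+$ to $2S$. It suffices to prove that $S$ has infinite order.

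\emph{Restricting the torsion.}
All three points of order two on $E$ are rational, and their abscissae are at most $0$. By Lemma~\ref{lem:duplication} with $f=9\alpha^2\beta^2$, the rational point $\bigl(3\alpha\beta,\,3\alpha\beta(3\alpha+\beta)\bigr)$ doubles to $(0,0)$. Hence $E(\Q)$ contains $\Z/2\Z\times\Z/4\Z$. By Theorem~\ref{thm:mazur}, every rational torsion point has order dividing $8$.

\emph{Excluding order dividing eight.}
Lemma~\ref{lem:duplication} gives
\[
x(2S)=\left(\frac{\alpha^2\beta^2-9\alpha^2\beta^2}{8k\alpha\beta}\right)^2
=\left(\frac{\alpha\beta}{k}\right)^2>0.
\]
So $2S$ does not have order two, and the lemma applies again. It shows that $4S$ is affine and $x(4S)\ge0$. Equality would require $x(2S)=3\alpha\beta$, that is, $\alpha\beta=3k^2$. But
\[
4(3k^2-\alpha\beta)=k^4+2k^2+9>0.
\]
Therefore $x(4S)>0$, and $8S\ne\calO$.
\end{proof}

\subsection{Density and completion of the proof}

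\begin{proof}[Proof of Theorem~\ref{thm:segment}]
The path
\[
\gamma(r)=\left(1:r:\sqrt{\alpha+\beta r^2}:\sqrt{\beta+9\alpha r^2}\right),
\qquad -\tfrac13\le r\le\tfrac13,
\]
joins $R_-$ to $R_+$ in $\Gamma_k(\R)$. It therefore lies in the identity component. By Proposition~\ref{prop:nontorsion} and Lemma~\ref{lem:real-density}, the multiples of $R_+$ are dense in that component.

Let $J\subset(-1/3,1/3)$ be a nonempty open interval. The set $\gamma(J)$ is open in $\Gamma_k(\R)$, because it is defined by
\[
u\ne0,\qquad w/u\in J,\qquad p/u>0,\qquad q/u>0.
\]
So it contains a multiple of $R_+$, which is a rational point. At that point $r$ and both square roots are rational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
By Lemma~\ref{lem:rectangle}, the given triangle is a dilate, by some factor $\lambda_0>0$, of the triangle with coordinates $(k_0,r_0)$. Choose rational numbers $\lambda>0$ and $k\in(1,3)$ close to $\lambda_0$ and $k_0$. Then use Theorem~\ref{thm:segment} to choose $r$ close to $r_0$ such that all six lengths in \eqref{eq:shape} are rational. Dilation by $\lambda$ gives a median-rational triangle whose sides are as close to $A,B,C$ as we wish.

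Place this triangle $(a',b',c')$ with the same orientation as $(a,b,c)$ and with $a'$ a positive multiple of $a$. Its side vectors are then continuous functions of its side lengths, and so are the points of $\calH(a',b',c')$. For a close enough approximation, each of these points is within $\varepsilon$ of the corresponding point of $\calH(a,b,c)$. Theorem~\ref{thm:construction} completes the proof.
\end{proof}

\section{Diameters and characteristics}\label{sec:counting}

To control the diameter, we use one explicit point on each curve $\Gamma_k$. The resulting triangles are Euler's \cite[Problem~D21]{Guy}, written in our coordinates.

\subsection{A polynomial family}

\begin{lemma}[Euler's triangles]\label{lem:euler}
For rational $k\in(1,3)$, put
\[
u=k^4+26k^2+9,\quad w=(k^2-3)^2,\quad p=6k^4+20k^2-18,\quad q=2k(27+10k^2-k^4).
\]
There is a median-rational triangle $T_k$ with
\[
(A,B,C)=(p,\ u+kw,\ u-kw),\qquad (M_a,M_b,M_c)=(q,\ ku-3w,\ ku+3w).
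\]
Its area is $2k\sqrt{\Theta(k)}$, where
\[
\Theta(k)=2(k^4-1)(81-k^4)(22k^2-k^4-9)(k^4+2k^2+9).
\]
\end{lemma}

\begin{proof}
Write $s=k^2\in(1,9)$. Expansion gives
\begin{align*}
\alpha u^2+\beta w^2&=36s^4+240s^3+184s^2-720s+324=p^2,\\
\beta u^2+9\alpha w^2&=4s^5-80s^4+184s^3+2160s^2+2916s=q^2,
\end{align*}
and
\begin{align*}
u-w&=32s,& u+w&=2(s+1)(s+9),\\
u-3w&=2(22s-s^2-9),& u+3w&=4(s^2+2s+9).
\end{align*}
For $1<s<9$, the numbers $u$, $p$, $q$, and $u-3w$ are positive. Hence $r=w/u$ lies in $[0,1/3)$. Take the triangle with coordinates $(k,r)$ in Lemma~\ref{lem:rectangle} and dilate it by $u$. It has the stated lengths, and \eqref{eq:area} gives
\[
16\,\mathrm{area}^2=\alpha\beta(u^2-w^2)(u^2-9w^2)=64k^2\,\Theta(k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counting}]
\emph{Counting by diameter.}
Let $k=m/n\in(1,3)$ be in lowest terms, with $1\le n\le t$. The six lengths of $T_k$ are polynomials in $k$ with integer coefficients and degree at most five. After dilation by $n^5$, they are integers of size $O(t^5)$, with an absolute implied constant. By Lemma~\ref{lem:distances} and Theorem~\ref{thm:construction}, the heptagon of this triangle is integral, is in general position, and has diameter $O(t^{10})$.

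The number of such $k$ is at least $\sum_{n\le t}\varphi(n)$, which is asymptotic to $3t^2/\pi^2$. A labeled heptagon, given up to similarity, determines $A:B:C$ and hence $k=(M_b+M_c)/(B+C)$. So each similarity class of unlabeled heptagons arises from at most $7!$ values of $k$. Taking $t$ to be a small constant multiple of $D^{1/10}$ proves the first assertion.

\emph{Prescribing prime divisors.}
By Lemma~\ref{lem:areas}, the area of $OQ_aQ_b$ is $C^2$ times the area of the triangle. Hence the characteristic of the heptagon just constructed is the squarefree part of $\Theta(k)$. A prime $\ell$ divides it exactly when the $\ell$-adic valuation of $\Theta(k)$ is odd.

The set $U_\ell$ of $k\in\Q_\ell$ for which $\Theta(k)$ is nonzero and has odd valuation is open. It is also nonempty. For $\ell=2,3,5$ it contains $4$, since
\[
\Theta(4)=-2\cdot3^5\cdot5^3\cdot7\cdot11\cdot17\cdot29.
\]
For $\ell\ge7$ it contains $1+\ell$, since the integer polynomial $\Theta(k)/(k-1)$ takes the value $2^{11}\cdot3^2\cdot5$ at $k=1$. Given a squarefree $N$, weak approximation provides a rational $k\in(1,3)$ that lies in $U_\ell$ for every prime $\ell\mid N$. The corresponding characteristic is divisible by $N$.
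\end{proof}

\subsection{An example and two limitations}

\begin{example}[Characteristic $49742$]
The triangle $(113,243,290)$ has doubled medians $(523,367,244)$ and characteristic $49742=2\cdot7\cdot11\cdot17\cdot19$. In the order $O,P_a,P_b,P_c,Q_a,Q_b,Q_c$, its heptagon has the distance matrix
\[
\left(\begin{array}{rrrrrrr}
0&25538&118098&168200&70470&32770&27459\\
25538&0&141520&178362&89548&27572&41471\\
118098&141520&0&118198&59292&127612&127089\\
168200&178362&118198&0&106430&151670&191941\\
70470&89548&59292&106430&0&70760&89181\\
32770&27572&127612&151670&70760&0&59099\\
27459&41471&127089&191941&89181&59099&0
\end{array}\right).
\]
\end{example}

\begin{remark}[Convexity and integer coordinates]\label{rem:limits}
By Lemma~\ref{lem:areas}, the brackets $[O,Q_a,Q_b]$, $[O,Q_b,Q_c]$, and $[O,Q_c,Q_a]$ have the same sign. So $O$ lies inside $Q_aQ_bQ_c$, and no member of our family is in convex position.

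A set with integer coordinates has characteristic $1$. For a member of our family, this would require a triangle with rational sides, medians, and area. Whether such a triangle exists is a well-known open problem \cite[Problem~D21]{Guy}.
\end{remark}

\paragraph{Perspective.}
Integral sets in general position are now known to come in infinite families for every size $n\ge3$ at which one is known to exist. The two examples of Kreisel and Kurz are not isolated: each is a limit of rational heptagons of other shapes. The corresponding statement with integer coordinates, which the Erd\H{o}s--Noll conjecture predicts \cite{KNRS}, is not settled here. Neither is the existence of eight points.

\appendix

\section{Rational points on three fixed elliptic curves}\label{app:curves}

We use descent by $2$-isogeny in the following form; see \cite[Chapter~X, \S4]{Silverman} or \cite[\S3.6]{Cremona}. Let $E:y^2=x^3+ex^2+fx$ be an elliptic curve with $e,f\in\Z$. Let $G(E)$ be the set of classes in $\Q^\times/(\Q^\times)^2$ of the squarefree divisors $d$ of $f$, of either sign, for which
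\begin{equation}\label{eq:descent}
W^2=dU^4+eU^2V^2+(f/d)V^4
\end{equation}
has an integer solution with $\gcd(U,V)=1$. Then $G(E)$ is a group. With $E':y^2=x^3-2ex^2+(e^2-4f)x$, we have
\[
2^{\operatorname{rank}E(\Q)}=\tfrac14\,|G(E)|\,|G(E')|.
\]

\begin{proof}[Proof of Lemma~\ref{lem:fixed}]
\emph{The ranks.}
The pairs $(e,f)$ are $(5,4)$, $(10,9)$, $(6,-3)$ for $E_1,E_2,E_3$. They are $(-10,9)$, $(-20,64)$, $(-12,48)$ for $E_1',E_2',E_3'$. On each $E_i'$, a negative $d$ makes the right side of \eqref{eq:descent} negative. So only positive classes occur there.

We have $G(E_1)\subset\{\pm1,\pm2\}$ and $G(E_1')\subset\{1,3\}$. For $d=3$ on $E_1'$, the form $3U^4-10U^2V^2+3V^4$ is $3$ modulo $4$ if exactly one of $U,V$ is odd. It is $12$ modulo $16$ if both are odd. It is never a square, so $G(E_1')$ is trivial.

We have $G(E_2)\subset\{\pm1,\pm3\}$ and $G(E_2')\subset\{1,2\}$. For $d=2$ on $E_2'$, the form $2U^4-20U^2V^2+32V^4$ is $2$ modulo $3$ for all coprime $U,V$. So $G(E_2')$ is trivial.

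We have $G(E_3)\subset\{\pm1,\pm3\}$ and $G(E_3')\subset\{1,2,3,6\}$. The forms for $d=-1$ on $E_3$ and for $d=2$ on $E_3'$ are
\[
-U^4+6U^2V^2+3V^4,\qquad 2U^4-12U^2V^2+24V^4.
\]
Each is $2$ modulo $3$ if $3\nmid U$. Each has $3$-adic valuation one if $3\mid U$. Hence both groups are proper subgroups of groups of order four, and each has order at most two.

In all three cases $|G(E_i)|\,|G(E_i')|\le4$, so the rank is zero.

\emph{The torsion.}
The discriminants $16f^2(e^2-4f)$ are prime to $5$. Reduction at an odd prime of good reduction is injective on rational torsion, so $E_i(\Q)$ embeds in $E_i(\mathbb F_5)$. Both $E_1$ and $E_2$ reduce to $y^2=x^3-x$, which has $1,1,2,2,1$ points above $x=0,1,2,3,4$. The curve $E_3$ reduces to $y^2=x^3+x^2+2x$, for which these numbers are $1,2,2,0,0$. Including $\calO$, the three groups have at most $8$, $8$, and $6$ elements. The points listed in the lemma lie on the curves and, together with $\calO$, attain these bounds.
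\end{proof}

\medskip
\noindent\textbf{Use of AI.} The results and the text of this paper were produced by an AI system. The calculations were not checked with computer algebra; they are written out so that they can be verified by hand.

\end{document}
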